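\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\vPhi}{\mathbf{\Phi}}
\newcommand{\grads}{\mathbf{grad}^s}
\newcommand{\divs}{\mathrm{div}^s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A boundary integral formulation for the fractional Poisson problem}
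\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet problem for the integral fractional Laplacian prescribes the solution on the whole complement of the domain, and it is usually discretized with unknowns in the volume. We show that it can be reduced to the boundary. On every bounded Lipschitz domain and for every order $s\in(0,1)$, the solution and its fractional flux are recovered with accuracy $\varepsilon$ from a coercive system of $O(|\log\varepsilon|^2)$ classical boundary integral equations with Yukawa kernels. Every pair of boundary element spaces is stable, and the discretization error is at most twice the best approximation error. For analytic boundaries and data, elements of degree $k$ converge with the usual order $k+\frac12$ on quasi-uniform boundary meshes, in spite of the boundary singularity of the solution. We also prove convergence rates on general Lipschitz domains, and exponential convergence for analytic data on analytic domains and on all Lipschitz polytopes, in any dimension $d\ge2$.
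\end{abstract}
\maketitle

\section{Introduction}

Nonlocal operators have become a common way to model anomalous diffusion, and the fractional Laplacian is the basic example. Its numerical treatment has been studied intensively over the last decade \cite{survey}, but some tools that are routine for second-order equations still lack a fractional counterpart. This paper is about one of them, the boundary element method.

Let $s\in(0,1)$, $d\ge2$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Given $f\in L^2(\Omega)$, the fractional Poisson problem is
\begin{equation}\label{eq:P}\tag{P}
\left\lbrace\begin{aligned}
(-\Delta)^su&=f&&\text{in }\Omega,\\
u&=0&&\text{in }\R^d\setminus\Omega,
\end{aligned}\right.
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier with symbol $|\zeta|^{2s}$.

We fix some notation. The boundary of $\Omega$ is $\Gamma$, its outer unit normal is $\nu$, and $\Gamma_h$ is the set of points at distance less than $h$ from $\Gamma$. We write $\Omega_-=\Omega$ and $\Omega_+=\R^d\setminus\overline\Omega$. The traces and normal derivatives from $\Omega_\pm$ are $\gamma^\pm$ and $\partial_\nu^\pm$, the jump is $[v]=\gamma^-v-\gamma^+v$, and $\langle\cdot,\cdot\rangle$ is the duality on $\Gamma$. The function $f$ is extended by zero, and $(\cdot,\cdot)$ is the product of $L^2(\R^d)$.

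The Riesz fractional gradient $\grads$ has symbol $i\zeta|\zeta|^{s-1}$, and $-\divs$ is its adjoint \cite{ShiehSpector}. Thus $(-\Delta)^s=-\divs\grads$. We set $(v,w)_s=(\grads v,\grads w)$ and $|v|_{H^s}=(v,v)_s^{1/2}$. Borthagaray and de Le\'on \cite{BdL} studied \eqref{eq:P} in the mixed form
\begin{equation}\label{eq:D}\tag{D}
\left\lbrace\begin{aligned}
\vPhi+\grads p&=0&&\text{in }\R^d,\\
\divs\vPhi&=f&&\text{in }\Omega,\\
p&=0&&\text{in }\R^d\setminus\Omega,
\end{aligned}\right.
\end{equation}
which they call the fractional Darcy problem. Here $p=u$ is the \emph{pressure} and $\vPhi$ is the \emph{flux}. They proved that a stabilized method with linear elements converges with order $\min\{s,\frac12\}$, up to logarithms, for $f\in L^2(\Omega)$.

Two features make this problem expensive. The flux is not supported in $\Omega$, so the method of \cite{BdL} meshes a ball that grows as the mesh is refined. Moreover, $p$ typically behaves like $\operatorname{dist}(x,\Gamma)^s$ along the whole boundary, however smooth $\Gamma$ is. With $N$ unknowns, linear elements on graded shape-regular meshes reach the rate $N^{-1/2}$ in two dimensions, up to logarithms \cite{AB}. Anisotropic $hp$ elements converge exponentially on polygons \cite{FMMS} and on cuboids \cite{cuboids}, and weighted analytic regularity is known on three-dimensional polyhedra \cite{FMMS3}. Bruno and Sachan \cite{BrunoSachan} factor out the singularity and obtain a weakly singular integral equation with both volume and boundary operators. All these methods have unknowns in the volume.

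A reduction to $\Gamma$ seems at first to be ruled out, since the multiplier that enforces $p=0$ is spread over all of $\Omega_+$. Single layer potentials with the Riesz kernel have been studied for $s>\frac12$ \cite{Chang}, but they solve a different problem, with data on $\Gamma$ and the equation imposed on both sides. We are not aware of an earlier boundary element method for \eqref{eq:P}.

In this work we construct and analyze one. We replace $|\zeta|^{2s}$ by a rational function of $|\zeta|^2$, and observe that the resulting Dirichlet problem is \emph{exactly} a local transmission problem for a vector field. The system decouples in $\Omega_-$ in one orthonormal basis and in $\Omega_+$ in another, so all the coupling takes place on $\Gamma$. This gives a coercive system for the Cauchy data of the field, which involves only the classical boundary integral operators of $z-\Delta$ (Theorems \ref{thm:model} and \ref{thm:equivalence}). Its Galerkin discretization is quasi-optimal with constant $2$, whatever the domain, the spaces and the number of equations (Theorem \ref{thm:best}). With $N$ the total number of unknowns, Theorems \ref{thm:lipschitz}--\ref{thm:polytope} give the following bounds for $|p-p_h|_{H^s}=\|\vPhi-\vPhi_h\|_{L^2(\R^d)}$, where $\epsilon>0$ is arbitrary.
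\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
Boundary & Data & Spaces on $\Gamma$ & Error\\ \hline
Lipschitz & Lipschitz & quasi-uniform, lowest order & $N^{-\frac1{2(d-1)}+\epsilon}$\\
analytic & analytic & quasi-uniform, degree $k$ & $N^{-\frac{2k+1}{2(d-1)}+\epsilon}$\\
analytic & analytic & fixed mesh, growing degree & $\exp(-bN^{1/(d+1)})$\\
Lipschitz polytope & analytic & geometric $hp$ & $\exp(-bN^{1/(2d)})$
\end{tabular}
\end{center}
On an analytic planar domain, for instance, linear elements on a uniform partition of the boundary curve give almost $N^{-3/2}$.

Several ingredients come from earlier work. Sinc approximations of fractional powers are due to Bonito and Pasciak \cite{BP}, and were applied to \eqref{eq:P} with volume elements in \cite{BLP}. Our local system can be viewed as a semidiscrete Caffarelli--Silvestre extension \cite{CS}, diagonalized as in \cite{tensor}. The closest work is that of Faustmann and Rieder \cite{FR}, who combine this diagonalization with FEM--BEM coupling for equations posed on all of $\R^d$. There is no exterior condition in their problem, and their modes decouple completely. The boundary system below is of Costabel--Stephan type \cite{CoSt}, and we analyze it with the two-sided potentials of Laliena, Qiu and Sayas \cite{LS,QS}. Tangential analyticity is obtained by the parameter trick of Angenent \cite{Angenent}, and local approximations are glued as in \cite{MB}.

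The paper is organized as follows. Section \ref{sec:local} introduces the local system and estimates its distance to \eqref{eq:D}. Section \ref{sec:boundary} reduces it to $\Gamma$. Section \ref{sec:regularity} contains the regularity estimates, and Section \ref{sec:BEM} the error analysis. We close with comments on implementation in Section \ref{sec:implementation}.

\section{Local formulation and well-posedness}\label{sec:local}

The construction depends on a parameter $\tau\in(0,\tau_0]$, with $\tau_0=\tau_0(s,\Omega)$ small. Constants $C,c$ and exponents $\kappa$ are positive and may change from line to line. They never depend on $\tau$, on the mesh size or on the polynomial degree.

\subsection{A rational symbol}
Let $\sigma=\pi^2/|\log\tau|$ and $z_j=\tau^{-2}e^{-j\sigma}$ for $j\in\mathbb Z$. Let $M$ be the least integer such that $z_M\le\tau^{2/(s(1-s))}$. With $c_s=\sin(\pi s)/\pi$, define $a_j>0$ and $r$ by
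\[
a_0^2=\frac{c_s\sigma z_0^{1-s}}{1-e^{-s\sigma}},\qquad a_j^2=c_s\sigma z_j^{1-s}\quad(1\le j\le M),\qquad
\frac1{r(\lambda)}=\sum_{j=0}^M\frac{a_j^2}{\lambda+z_j}.
\]
Writing $a=(a_0,\dots,a_M)$, we have
\begin{equation}\label{eq:sizes}
M\le C|\log\tau|^2,\qquad \tau^\kappa\le z_M<\dots<z_0=\tau^{-2},\qquad c\tau^{s-1}\le|a|\le C\tau^{s-1}.
\end{equation}

\begin{lemma}[approximation of the symbol]\label{lem:symbol}
For all $\lambda\ge0$,
\[
r(\lambda)\ge\tfrac12\lambda^s,\qquad |r(\lambda)-\lambda^s|\le C\tau^2(1+\lambda)^{1+s}.
\]
\end{lemma}
\begin{proof}
For $\lambda>0$, let $\rho(\lambda)=c_s\sigma\sum_{j\in\mathbb Z}z_j^{1-s}/(\lambda+z_j)$. Since
\[
\int_\R\frac{e^{(1-s-i\omega)y}}{\lambda+e^y}\,dy=\frac{\pi\lambda^{-s-i\omega}}{\sin\pi(s+i\omega)},
\]
Poisson summation gives $|\lambda^s\rho(\lambda)-1|\le\sum_{l\ne0}1/\sinh(2\pi^2|l|/\sigma)\le C\tau^2$. By the choice of $a_0$,
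\[
\rho(\lambda)-\frac1{r(\lambda)}=c_s\sigma\sum_{j\le0}z_j^{-s}\Big(\frac{z_j}{\lambda+z_j}-\frac{z_0}{\lambda+z_0}\Big)+c_s\sigma\sum_{j>M}\frac{z_j^{1-s}}{\lambda+z_j}.
\]
This is nonnegative, which proves the first claim. It is also at most $Cz_0^{-1-s}\lambda+Cz_M^{1-s}/\lambda$. Hence, with $\lambda_0=\tau^{2/s}$ and some $C_*\ge1$,
\[
|\lambda^s/r(\lambda)-1|\le C_*\tau^2(1+\lambda)\qquad\text{for }\lambda_0\le\lambda\le\tau^{-2}.
\]
The right-hand side is at most $\frac12$ up to $\lambda_1=(4C_*\tau^2)^{-1}$, so the second claim holds on $[\lambda_0,\lambda_1]$. The function $r$ increases and $r(\lambda)/\lambda$ decreases. Thus $r(\lambda)$ and $\lambda^s$ are both at most $2\tau^2$ for $\lambda\le\lambda_0$, and both at most $2\lambda^{1+s}/\lambda_1$ for $\lambda\ge\lambda_1$.
\end{proof}

For fixed $\tau$, the function $r$ is comparable to $1+\lambda$. Therefore
\[
(v,w)_r=\int_{\R^d}r(|\zeta|^2)\,\widehat v\,\overline{\widehat w}\,d\zeta
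\]
is an inner product on $H^1(\R^d)$, with norm $\|\cdot\|_r$. We let $p_\tau\in H^1_0(\Omega)$, extended by zero, be the solution of
\begin{equation}\label{eq:ptau}
(p_\tau,q)_r=(f,q)\qquad\forall q\in H^1_0(\Omega).
\end{equation}

We call $\theta\in(0,\frac12)$ \emph{admissible} if either $f\in L^2(\Omega)$ and $\theta<s$, or $f$ is Lipschitz on $\overline\Omega$. The corresponding norm of $f$ is denoted by $\|f\|_*$. By \cite[Theorem 1.1]{BN} in the first case and \cite[Corollary 2.1]{BLN} in the second,
\begin{equation}\label{eq:shift}
\|p\|_{H^{s+\theta}(\R^d)}\le C\|f\|_*.
\end{equation}

\begin{theorem}[model error]\label{thm:model}
For every admissible $\theta$, we have $|p-p_\tau|_{H^s}\le C\tau^\theta\|f\|_*$.
\end{theorem}
\begin{proof}
By the cone property, there are a finite smooth partition of unity $\{\eta_l\}$ on $\overline\Omega$ and functions $\omega_l\in C^\infty_c(\R^d)$ of unit integral such that $(\overline\Omega\cap\supp\eta_l)+\tau\supp\omega_l\subset\Omega$ for small $\tau$. Set
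\[
v=\sum_l\tau^{-d}\omega_l(\cdot/\tau)*(\eta_lp)\in C_c^\infty(\Omega).
\]
We have $|\widehat\omega_l(\tau\zeta)-\widehat\omega_l(0)|\le C|\tau\zeta|^\theta$ and $|\widehat\omega_l(\tau\zeta)|\le C(1+|\tau\zeta|)^{-1}$. So \eqref{eq:shift} yields
\begin{equation}\label{eq:v}
\begin{aligned}
|p-v|_{H^s}+\tau\|v\|_{H^{1+s}}&\le C\tau^\theta\|f\|_*,\\
\|v\|_{H^{s+\theta}}+\tau\|v\|_{H^{1+s+\theta}}&\le C\|f\|_*.
\end{aligned}
\end{equation}
For $e=p_\tau-v$ we have $(p_\tau,e)_r=(f,e)=(p,e)_s$, and hence
\[
\|e\|_r^2=(p-v,e)_s+\big((v,e)_s-(v,e)_r\big).
\]
Lemma \ref{lem:symbol} gives $|r-\lambda^s|\le r$, and therefore $|r-\lambda^s|\le C\tau(1+\lambda)^{(1+s)/2}r^{1/2}$. It follows that
\begin{equation}\label{eq:e}
\|p_\tau-v\|_r\le\sqrt2\,|p-v|_{H^s}+C\tau\|v\|_{H^{1+s}}\le C\tau^\theta\|f\|_*.
\end{equation}
We conclude with $|e|_{H^s}\le\sqrt2\|e\|_r$ and the triangle inequality.
\end{proof}

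\subsection{A transmission problem}
Problem \eqref{eq:ptau} is still nonlocal, but it has a local realization. Let
\[
\sE=\R^{M+1},\qquad \sE_0=a^\perp,\qquad Z=\operatorname{diag}(z_0,\dots,z_M),\qquad Z_0=PZ|_{\sE_0},
\]
where $P$ is the orthogonal projection onto $\sE_0$. On $H^1(\R^d\setminus\Gamma;\sE)$ we use the form and the norm
\[
\calA(U,V)=\int_{\R^d\setminus\Gamma}\nabla U:\nabla V+ZU\cdot V,\qquad \en V=\calA(V,V)^{1/2}.
\]
We write $\en V_O$ when the integral is restricted to a set $O$. The broken and the conforming spaces are
\[
\bV_\Gamma=\{V\in H^1(\R^d\setminus\Gamma;\sE):a\cdot V=0\text{ in }\Omega_+\},\qquad \bV=\bV_\Gamma\cap H^1(\R^d;\sE).
\]

\begin{lemma}[lifting]\label{lem:lifting}
For $v\in H^1(\R^d)$, define $Lv$ by $\widehat{Lv}=r(|\zeta|^2)(|\zeta|^2+Z)^{-1}a\,\widehat v$. Then $a\cdot Lv=v$ and $\en{Lv}=\|v\|_r$. For all $V\in H^1(\R^d;\sE)$,
\begin{equation}\label{eq:lifting}
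\calA(Lv,V)=(v,a\cdot V)_r,\qquad |a\cdot V|_{H^s}\le\sqrt2\,\en V.
\end{equation}
\end{lemma}
\begin{proof}
The identities follow from $a\cdot(\lambda+Z)^{-1}a=1/r(\lambda)$ and Plancherel's theorem. Taking $v=a\cdot V$ gives $\|v\|_r^2\le\|v\|_r\en V$, and we apply Lemma \ref{lem:symbol}.
\end{proof}

\begin{proposition}[local formulation]\label{prop:local}
The field $W=Lp_\tau$ is the unique element of $\bV$ such that
\begin{equation}\label{eq:local}
\calA(W,V)=(f,a\cdot V)\qquad\forall V\in\bV.
\end{equation}
It satisfies $\en W\le C\|f\|_{L^2(\Omega)}$. With $\psi=\gamma W$ and $\phi=\partial_\nu^-W$, we have $a\cdot\psi=0$ and
\begin{equation}\label{eq:transmission}
-\Delta W+ZW=af\ \text{ in }\Omega_-,\qquad -\Delta W+Z_0W=0\ \text{ in }\Omega_+,\qquad \partial_\nu^+W=P\phi.
\end{equation}
Moreover,
\begin{equation}\label{eq:green}
\langle\phi,[V]\rangle=\calA(W,V)-(f,a\cdot V)\qquad\forall V\in\bV_\Gamma.
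\end{equation}
\end{proposition}
\begin{proof}
If $V\in\bV$, then $a\cdot V\in H^1_0(\Omega)$, so \eqref{eq:local} follows from \eqref{eq:ptau} and \eqref{eq:lifting}. By the fractional Poincar\'e inequality and \eqref{eq:lifting},
\begin{equation}\label{eq:poincare}
\|a\cdot V\|_{L^2(\Omega)}\le C\en V\qquad\forall V\in\bV,
\end{equation}
which gives the stability bound. Testing with fields supported in $\Omega_-$ or in $\Omega_+$ gives the two differential equations. By Green's formula, the right-hand side of \eqref{eq:green} equals $\langle\phi,\gamma^-V\rangle-\langle\partial_\nu^+W,\gamma^+V\rangle$. This vanishes for $V\in\bV$, and the traces of such fields fill $H^{1/2}(\Gamma;\sE_0)$. Hence $\partial_\nu^+W=P\phi$, and \eqref{eq:green} follows.
\end{proof}

\section{Reduction to the boundary}\label{sec:boundary}

We recall some facts from \cite[Chapters 6 and 7]{McLean}. For $z>0$, let $G_z$ be the decaying fundamental solution of $z-\Delta$, and let $\calS_z$ and $\calD_z$ be the single and double layer potentials. They map $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, respectively, to solutions of $(z-\Delta)v=0$ in $H^1(\R^d\setminus\Gamma)$. The boundary operators $\sV_z,\sK_z,\sT_z$ are determined by
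\begin{equation}\label{eq:jumps}
\gamma^\pm\calS_z=\sV_z,\qquad \partial_\nu^\pm\calS_z=\sK_z'\mp\tfrac12,\qquad \gamma^\pm\calD_z=\sK_z\pm\tfrac12,\qquad \partial_\nu^\pm\calD_z=-\sT_z,
\end{equation}
where $\sK_z'$ is the transpose of $\sK_z$. The operators $\sV_z$ and $\sT_z$ are symmetric and coercive. If $v\in H^1(\R^d\setminus\Gamma)$ and $(z-\Delta)v=g\in L^2$ off $\Gamma$, then
\begin{equation}\label{eq:representation}
v=G_z*g+\calS_z[\partial_\nu v]-\calD_z[v].
\end{equation}
When the subscript is $Z$ or $Z_0$, these operators act componentwise in an orthonormal eigenbasis of that matrix.

We seek the Cauchy data $(\psi,\phi)$ in
\[
\bX=H^{1/2}(\Gamma;\sE_0),\qquad \bY=H^{-1/2}(\Gamma;\sE).
\]
Let $F=G_Z*(af)\in H^2(\R^d;\sE)$, and set
\[
\sV=\sV_Z+\sV_{Z_0}P,\qquad \sK=\sK_Z+\sK_{Z_0},\qquad \sT=P\sT_Z+\sT_{Z_0}.
\]
We define
\begin{align*}
\calB((\xi,\mu),(\xi',\mu'))&=\langle\sT\xi,\xi'\rangle+\langle\mu,\sK\xi'\rangle-\langle\mu',\sK\xi\rangle+\langle\mu',\sV\mu\rangle,\\
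\calF(\xi',\mu')&=-\langle\partial_\nu F,\xi'\rangle-\langle\mu',\gamma F\rangle.
\end{align*}
The boundary formulation reads: find $(\xi,\mu)\in\bX\times\bY$ such that
\begin{equation}\label{eq:B}\tag{B}
\calB((\xi,\mu),(\xi',\mu'))=\calF(\xi',\mu')\qquad\forall(\xi',\mu')\in\bX\times\bY.
\end{equation}
To any pair $(\xi,\mu)\in\bX\times\bY$ we associate two \emph{potentials}, each defined on both sides of $\Gamma$:
\begin{equation}\label{eq:potentials}
U_1=F+\calS_Z\mu-\calD_Z\xi,\qquad U_2=\calD_{Z_0}\xi-\calS_{Z_0}P\mu.
\end{equation}
The second one takes values in $\sE_0$. By \eqref{eq:jumps},
\begin{equation}\label{eq:Ujumps}
[U_1]=-[U_2]=\xi,\qquad [\partial_\nu U_1]=\mu,\qquad [\partial_\nu U_2]=-P\mu.
\end{equation}

\begin{theorem}[well-posedness and equivalence]\label{thm:equivalence}
The form $\calB$ is continuous and coercive on $\bX\times\bY$. The unique solution of \eqref{eq:B} is the pair $(\psi,\phi)$ of Proposition \ref{prop:local}, and
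\[
p_\tau=a\cdot(F+\calS_Z\phi-\calD_Z\psi)\qquad\text{in }\R^d.
\]
\end{theorem}
\begin{proof}
The terms with $\sK$ are skew, so $\calB((\xi,\mu),(\xi,\mu))=\langle\sT\xi,\xi\rangle+\langle\mu,\sV\mu\rangle$, and $\calB$ is coercive for each $\tau$. Inserting \eqref{eq:jumps} into \eqref{eq:potentials}, the terms with $\frac12$ cancel and we obtain
\begin{multline}\label{eq:residual}
\calB((\xi,\mu),(\xi',\mu'))-\calF(\xi',\mu')\\
=\langle\partial_\nu^+U_1-\partial_\nu^-U_2,\xi'\rangle+\langle\mu',\gamma^+U_1-\gamma^-U_2\rangle.
\end{multline}
By \eqref{eq:transmission} and \eqref{eq:representation}, the potentials of $(\psi,\phi)$ are $U_1=1_{\Omega_-}W$ and $U_2=1_{\Omega_+}W$. For them the right-hand side of \eqref{eq:residual} vanishes, and $a\cdot U_1=p_\tau$.
\end{proof}

\section{Regularity}\label{sec:regularity}

Convergence rates require information about $(\psi,\phi)$ with a controlled dependence on $\tau$. Scalar inequalities will be applied componentwise in orthonormal bases, so their constants do not depend on $M$.

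\subsection{Lipschitz boundaries}

\begin{proposition}[energy near the boundary]\label{prop:strip}
For every admissible $\theta$ and every $h>0$, we have $\en W_{\Gamma_h}\le C(h^\theta+\tau^\theta)\|f\|_*$.
\end{proposition}
\begin{proof}
Take $v$ as in \eqref{eq:v}. By Lemma \ref{lem:lifting} and \eqref{eq:e}, $\en{W-Lv}\le C\tau^\theta\|f\|_*$. The field $Y=(\nabla Lv,Z^{1/2}Lv)$ satisfies $|\widehat Y|^2=r(|\zeta|^2)|\widehat v|^2$. Lemma \ref{lem:symbol} and \eqref{eq:v} then give $\|Y\|_{H^\theta(\R^d)}\le C\|f\|_*$. Since $\theta<\frac12$, the fractional Hardy inequality \cite[Section 1.4.4]{Grisvard}, on both sides of $\Gamma$, yields $\|Y\|_{L^2(\Gamma_h)}\le Ch^\theta\|Y\|_{H^\theta(\R^d)}$.
\end{proof}

\begin{lemma}[bounds with polynomial loss]\label{lem:crude}
We have
\[
\|PW\|_{H^2(\R^d)}+\|\phi\|_{L^2(\Gamma)}\le C\tau^{-\kappa}\|f\|_{L^2(\Omega)}.
\]
\end{lemma}
\begin{proof}
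Every field in $H^1(\R^d;\sE_0)$ is a test field in \eqref{eq:local}, so $\Delta PW=PZW$ in $\R^d$. With \eqref{eq:sizes}, this bounds $PW$ in $H^2(\R^d)$, and hence $P\phi$ in $L^2(\Gamma)$. Next, $a\cdot\phi=\partial_\nu^-p_\tau$, where $p_\tau\in H^1_0(\Omega)$ and $\Delta p_\tau=a\cdot ZW-|a|^2f$ in $\Omega$. It remains to use the Rellich--Ne\v cas estimate $\|\partial_\nu w\|_{L^2(\Gamma)}\le C\|\Delta w\|_{L^2(\Omega)}$ for $w\in H^1_0(\Omega)$ \cite[Theorem 4.24]{McLean}.
\end{proof}

\subsection{Tangential analyticity}
In this subsection $f$ is real analytic in a neighborhood of $\overline\Omega$, and constants may depend on it. Dirichlet and Neumann data are measured with the Hilbert norms
\begin{align*}
|e|_D^2&=|(I+Z)^{1/4}e|^2+|(I+Z_0)^{1/4}e|^2,&&e\in\sE_0,\\
|e|_N^2&=|(I+Z)^{-1/4}e|^2+|(I+Z_0)^{-1/4}Pe|^2,&&e\in\sE.
\end{align*}
A subscript $D$ or $N$ on a function space indicates that values are measured in this way. Both norms are equivalent to $|e|$ up to powers of $\tau$.

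The weights come from two scalar facts, valid on $\Omega_\pm$ for all $z>0$. The multiplicative trace inequality gives
\begin{equation}\label{eq:trace}
(1+z)^{1/2}\|\gamma v\|_{L^2(\Gamma)}^2\le C\big(\|\nabla v\|_{L^2}^2+(1+z)\|v\|_{L^2}^2\big).
\end{equation}
Conversely, every $\xi\in H^{1/2}(\Gamma)$ has an extension $v$ with
\begin{equation}\label{eq:extension}
\|\nabla v\|_{L^2}^2+(1+z)\|v\|_{L^2}^2\le C(1+z)^{1/2}\|\xi\|_{H^{1/2}(\Gamma)}^2.
\end{equation}
To see this, cut off a bounded $H^1$ extension $w$ at distance $\delta=(1+z)^{-1/2}$ from $\Gamma$, and use $\|w\|_{L^2(\Gamma_\delta)}^2\le C\delta\|w\|_{H^1}^2$.

\begin{lemma}[holomorphic deformations]\label{lem:deformation}
There is $\epsilon_0>0$ with the following property. Let $t\mapsto\varphi_t-\mathrm{id}$ be a holomorphic map from the unit polydisc of $\C^n$ into the ball of radius $\epsilon_0$ of $W^{1,\infty}(\R^d;\C^d)$. Assume that, for real $t$, the map $\varphi_t$ is real and $\varphi_t(\Omega)=\Omega$. Then there are holomorphic maps $W_t$ and $\phi_t$, with values in the complexifications of $\bV$ and $\bY$, such that
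\[
\en{W_t}+\|\phi_t\|_{H^{-1/2}_N(\Gamma)}\le C.
\]
For real $t$, they satisfy $W_t=W\circ\varphi_t$ and $\langle\phi_t,\xi\rangle=\langle\phi,\xi\circ\varphi_t^{-1}\rangle$.
\end{lemma}
\begin{proof}
Let $J_t=\det D\varphi_t$ and $A_t=J_tD\varphi_t^{-1}D\varphi_t^{-T}$. For small $\epsilon_0$ we have $|A_t-I|\le\frac12$ and $|J_t-1|\le\frac12$, and $f_t=1_\Omega\,f\circ\varphi_t$ is bounded and holomorphic in $t$. Consider the problem of finding $W_t$ such that
\begin{equation}\label{eq:deformed}
\int_{\R^d}A_t\nabla W_t:\nabla V+J_t(ZW_t-af_t)\cdot V=0\qquad\forall V\in\bV.
\end{equation}
Its form depends holomorphically on $t$, and is coercive with constant $\frac12$ for $\en\cdot$. By \eqref{eq:poincare}, there is a unique solution, it is holomorphic in $t$, and $\en{W_t}\le C$.

Define $\langle\phi_t,\xi\rangle$ as the integral in \eqref{eq:deformed} restricted to $\Omega$, with $V\in H^1(\Omega;\sE)$ any extension of $\xi$. By \eqref{eq:deformed}, the choice of extension is irrelevant. We use \eqref{eq:extension} in the eigenbasis of $Z$, together with
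\[
|a\cdot e|^2\le r(1)^{-1}(I+Z)e\cdot e\le2(I+Z)e\cdot e,
\]
and find that $(I+Z)^{-1/4}\phi_t$ is bounded in $H^{-1/2}(\Gamma)$. For $\xi\in\bX$, equation \eqref{eq:deformed} shows that $-\langle\phi_t,\xi\rangle$ equals the same integral over $\Omega_+$, with an $\sE_0$-valued extension. Using \eqref{eq:extension} in the eigenbasis of $Z_0$, we bound $(I+Z_0)^{-1/4}P\phi_t$.

For real $t$, the map $\varphi_t$ is bi-Lipschitz and preserves $\Omega_\pm$. A change of variables in \eqref{eq:local} and \eqref{eq:green} identifies $W_t$ and $\phi_t$.
\end{proof}

Although $p$ is singular at the boundary, the Cauchy data are analytic, uniformly in $\tau$.

\begin{proposition}[analytic boundaries]\label{prop:analytic}
Let $\Gamma$ be real analytic. There are $r_0,C_0>0$ such that, for every $x\in\Gamma$, the following holds. Write $\Gamma$ near $x$ as a graph over the tangent plane, with coordinate $y'$ centered at $x$. Then, for $|y'|\le r_0/4$,
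\[
|\partial^\alpha\psi(y')|_D\le CC_0^{|\alpha|}\alpha!\quad(|\alpha|\ge1),\qquad
|\partial^\alpha\phi(y')|_N\le CC_0^{|\alpha|}\alpha!\quad(|\alpha|\ge0).
\]
\end{proposition}
\begin{proof}
Choose $r_0$ so that $\Omega=\{y_d<g(y')\}$ in $B(0,4r_0)$, with $|\nabla g|\le1$. By compactness, $r_0$ and the analytic bounds on $g$ can be taken uniform in $x$. Let $\eta\in C_c^\infty(B(0,2r_0))$ equal one on $B(0,r_0)$. For $t\in\C^{d-1}$ and a small constant $c$, set
\[
\varphi_t(y)=y+\big(c\eta(y)t,\ g(y'+c\eta(y)t)-g(y')\big).
\]
This map preserves $y_d-g(y')$, so Lemma \ref{lem:deformation} applies. Over the disc $|y'|<r_0/2$, it acts on $\Gamma$ as the translation by $ct$.

For $|\alpha|\ge1$, let $V=\partial_t^\alpha W_t|_{t=0}\in\bV$. Cauchy's estimates give $\en V\le C\alpha!$. Since $V$ vanishes outside $B(0,2r_0)$, also $\|V\|_{L^2}\le C\alpha!$. The trace of $V$ over the disc is $c^{|\alpha|}\partial^\alpha\psi$. Applying \eqref{eq:trace} on both sides of $\Gamma$, we bound $\partial^\alpha\psi$ in $L^2_D$ of the disc by $Cc^{-|\alpha|}\alpha!$. In the same way, Cauchy's estimates for $\phi_t$ bound $\partial^\alpha(\phi\sqrt{1+|\nabla g|^2})$ in $H^{-1}_N$ of the disc by $Cc^{-|\alpha|}\alpha!$, for every $\alpha$.

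The Sobolev embedding on the smaller disc turns these into pointwise bounds. It costs at most $d+1$ additional derivatives, which only changes $C_0$. So does the division by the analytic surface element.
\end{proof}

We now turn to Lipschitz polytopes, that is, we assume that $\Gamma$ is contained in finitely many distinct hyperplanes $\{\ell_i=0\}$, $1\le i\le m$. Here $\ell_i$ is affine with unit gradient $\nu_i$. As $\Omega$ is bounded, the vectors $\nu_i$ span $\R^d$. Given $h\in(0,1)$, we use the local norms
\[
|v|_x=\max_{1\le i\le m}\frac{|\nu_i\cdot v|}{h+|\ell_i(x)|},
\]
and we write $\partial_v=v\cdot\nabla$.

\begin{proposition}[polytopes]\label{prop:polytope}
Let $\Omega$ be a Lipschitz polytope, let $x$ range over a fixed bounded set, and let $|v|_x\le1$. There is $C_0$, independent of $x,v,h,\tau$, such that the following hold for all $j\ge0$.
\begin{enumerate}
\item[(i)] One can write $v=v'+v''$ with $|v'|\le Ch$ and
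\[
\|\partial_{v''}^jW\|_{L^2(B(x,h))}\le C\tau^{-\kappa}C_0^jj!.
\]
\item[(ii)] If $x\in\Gamma$, $\ell_i(x)=0$, $\nu_i\cdot v=0$, and $|\ell_l(x)|\ge8h$ for all $l\ne i$, then
\[
|\partial_v^j\phi(x)|\le C(\tau h)^{-\kappa}C_0^jj!.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Relabel the hyperplanes so that the distances $\delta_l=|\ell_l(x)|$ are nondecreasing. Let $\Pi_l$ be the orthogonal projection onto the span of $\nu_1,\dots,\nu_l$, with $\Pi_0=0$, and set $v_l=(\Pi_l-\Pi_{l-1})v$. Then $v=\sum_lv_l$, the vector $v_l$ is orthogonal to $\nu_i$ for $i<l$, and
\[
|v_l|\le|\Pi_lv|\le C\max_{i\le l}|\nu_i\cdot v|\le C(h+\delta_l).
\]
Let $v'$ be the sum of the $v_l$ with $\delta_l<8h$, and $v''=v-v'$. Fix $\eta\in C_c^\infty(B(0,\frac12))$ equal to one on $B(0,\frac14)$, and define
\[
X_v(y)=\sum_{\delta_l\ge8h}\eta\Big(\frac{y-x}{\delta_l}\Big)v_l.
\]
Then $\|X_v\|_{W^{1,\infty}}\le C$, and $X_v=v''$ on $B(x,2h)$.

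The field $X_v$ is tangent to each hyperplane $\{\ell_i=0\}$. Indeed, the terms with $l>i$ are orthogonal to $\nu_i$, while those with $l\le i$ are supported away from that hyperplane. Consider a real linear combination $X$ of such fields, with small coefficients. The homeomorphism $\mathrm{id}+X$ maps every hyperplane onto itself. By continuity in the coefficients, it also preserves every component of the complement of their union, and hence it preserves $\Omega$.

We may therefore apply Lemma \ref{lem:deformation} to $\varphi_t=\mathrm{id}+ctX_v$. On $B(x,h)$ we have $W_t=W(\cdot+ctv'')$ for real $t$. Cauchy's estimates and \eqref{eq:sizes} give (i).

In case (ii), $\Gamma\cap B(x,h)$ is a flat disc. Let $e_1,\dots,e_{d-1}$ be an orthonormal basis of its plane. The vectors $v$ and $he_n$ have norm $|\cdot|_x$ at most one, and the part $v'$ of each of them vanishes. Thus
\[
\varphi_t=\mathrm{id}+c\Big(t_0X_v+\sum_{n=1}^{d-1}t_nX_{he_n}\Big)
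\]
acts on the disc as a translation. Cauchy's estimates for $\phi_t$ bound the tangential derivatives $(h\partial)^\alpha\partial_v^j\phi$ with $|\alpha|\le d+1$, in $H^{-1}$ of the disc, by $C\tau^{-\kappa}C_0^jj!$. The Sobolev embedding, scaled to radius $h$, gives (ii).
\end{proof}

\section{Boundary element discretization}\label{sec:BEM}

Let $\bX_h\subset\bX$ and $\bY_h\subset\bY$ be any finite-dimensional subspaces, and let $N=\dim\bX_h+\dim\bY_h$. By coercivity, there is a unique $(\psi_h,\phi_h)\in\bX_h\times\bY_h$ such that
\begin{equation}\label{eq:Bh}
\calB((\psi_h,\phi_h),(\xi,\mu))=\calF(\xi,\mu)\qquad\forall(\xi,\mu)\in\bX_h\times\bY_h.
\end{equation}
The discrete pressure and flux are defined on all of $\R^d$ by
\begin{equation}\label{eq:ph}
p_h=a\cdot(F+\calS_Z\phi_h-\calD_Z\psi_h),\qquad \vPhi_h=-\grads p_h.
\end{equation}
Since $a\cdot\psi_h=0$, we have $p_h\in H^1(\R^d)$, although $p_h$ need not vanish in $\Omega_+$. We estimate
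\[
\mathcal E=|p-p_h|_{H^s}=\|\vPhi-\vPhi_h\|_{L^2(\R^d)},
\]
which also controls $\|p-p_h\|_{L^2(\Omega)}$ by the Sobolev inequality. The natural norms for the Cauchy data are
\[
\|\xi\|_\bX=\min\{\en V:V\in\bV,\ \gamma V=\xi\},\qquad
\|\mu\|_\bY=\sup_{0\ne V\in\bV_\Gamma}\frac{\langle\mu,[V]\rangle}{\en V}.
\]

\begin{theorem}[best approximation]\label{thm:best}
For every bounded Lipschitz domain and all spaces $\bX_h$ and $\bY_h$,
\[
|p_\tau-p_h|_{H^s}\le2\min_{(\xi,\mu)\in\bX_h\times\bY_h}\big(\|\psi-\xi\|_\bX^2+\|\phi-\mu\|_\bY^2\big)^{1/2}.
\]
Consequently, $\mathcal E$ is at most the right-hand side plus $C\tau^\theta\|f\|_*$, for every admissible $\theta$.
\end{theorem}
\begin{proof}
Let $\bH$ be the space of pairs $V=(V_1,V_2)$ with $V_1\in H^1(\R^d\setminus\Gamma;\sE)$, $V_2\in H^1(\R^d\setminus\Gamma;\sE_0)$ and $[V_1]=-[V_2]$. We give it the inner product $(U,V)_\bH=\calA(U_1,V_1)+\calA(U_2,V_2)$. For $V\in\bH$, set
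\[
\mathcal JV=\gamma^+V_1-\gamma^-V_2=\gamma^-V_1-\gamma^+V_2.
\]
The last expression is the jump of $1_{\Omega_-}V_1+1_{\Omega_+}V_2\in\bV_\Gamma$. Hence
\begin{equation}\label{eq:J}
\langle\mu,\mathcal JV\rangle\le\|\mu\|_\bY\|V\|_\bH\qquad\forall\mu\in\bY.
\end{equation}
If $U=(U_1,U_2)$ are the potentials of a pair $(\xi,\mu)$, then Green's formula and \eqref{eq:Ujumps} give
\begin{equation}\label{eq:greenH}
(U,V)_\bH=(f,a\cdot V_1)+\langle\mu,\mathcal JV\rangle+\langle\partial_\nu^+U_1-\partial_\nu^-U_2,[V_1]\rangle.
\end{equation}

From now on, let $U$ and $U^h$ be the potentials of $(\psi,\phi)$ and $(\psi_h,\phi_h)$. Consider the closed subspace
\[
\bH_h=\{V\in\bH:[V_1]\in\bX_h,\ \langle\mu,\mathcal JV\rangle=0\ \ \forall\mu\in\bY_h\}.
\]
By \eqref{eq:residual} and \eqref{eq:Bh}, we have $U^h\in\bH_h$. For the same reason, the last term of \eqref{eq:greenH} vanishes for both $U$ and $U^h$ when $V\in\bH_h$. Thus, for any $\mu\in\bY_h$,
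\[
(U-U^h,V)_\bH=\langle\phi-\phi_h,\mathcal JV\rangle=\langle\phi-\mu,\mathcal JV\rangle\qquad\forall V\in\bH_h.
\]
By \eqref{eq:J}, the orthogonal projection of $U-U^h$ onto $\bH_h$ has norm at most $\|\phi-\mu\|_\bY$.

The norm of the complementary component is the distance from $U$ to $\bH_h$. Given $\xi\in\bX_h$, let $R\in\bV$ be the minimal extension of $\psi-\xi$. The pair $(1_{\Omega_-}(W-R),1_{\Omega_+}(W-R))$ belongs to $\bH_h$, and its distance to $U$ is $\en R=\|\psi-\xi\|_\bX$. Therefore
\[
\|U-U^h\|_\bH^2\le\|\psi-\xi\|_\bX^2+\|\phi-\mu\|_\bY^2.
\]

Finally, the field $V=(U_1-U_1^h)+(U_2-U_2^h)$ has no jump, so it lies in $H^1(\R^d;\sE)$. It satisfies $a\cdot V=p_\tau-p_h$ and $\en V\le\sqrt2\,\|U-U^h\|_\bH$. The first claim follows from \eqref{eq:lifting}, and the second from Theorem \ref{thm:model}.
\end{proof}

\subsection{Convergence on Lipschitz domains}
We consider points $x_i\in\Gamma$, at mutual distances at least $ch$, and Lipschitz functions $\chi_i:\R^d\to[0,1]$ such that
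\begin{equation}\label{eq:PU}
\supp\chi_i\subset B(x_i,Ch),\quad |\nabla\chi_i|\le\frac Ch,\quad \int_\Gamma\chi_i\ge ch^{d-1},\quad \sum_i\chi_i=1\text{ on }\Gamma.
\end{equation}
Let $S_h$ be the span of their traces. On a polytope, one can take the continuous piecewise linear functions on a quasi-uniform boundary mesh. On any Lipschitz boundary, one can take a maximal $h$-separated set $\{x_i\}$ and $\chi_i=b_i/\max\{1,\sum_jb_j\}$, with $b_i=(2-|x-x_i|/h)_+$.

\begin{theorem}[order of convergence]\label{thm:lipschitz}
Let $\tau=h$, $\bX_h=S_h\otimes\sE_0$ and $\bY_h=S_h\otimes\sE$. For every admissible $\theta$ and small $h$,
\[
\mathcal E\le Ch^\theta\|f\|_*,\qquad N\le Ch^{1-d}|\log h|^2.
\]
\end{theorem}
\begin{proof}
Let $m_i(\xi)=\langle\xi,\chi_i\rangle/\int_\Gamma\chi_i$ and $Q\xi=\sum_im_i(\xi)\chi_i$. The operator $Q$ is symmetric. For $V\in\bV_\Gamma$, define
\[
RV=\sum_i\chi_i\,\big(V-m_i(\gamma^\pm V)\big)\qquad\text{in }\Omega_\pm.
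\]
Then $RV\in\bV_\Gamma$ is supported in $\Gamma_{Ch}$, and $\gamma^\pm RV=(I-Q)\gamma^\pm V$. We apply the Poincar\'e inequality on each side of $\Gamma$ near $x_i$, and sum over $i$. Since $Z\le h^{-2}$, this gives
\[
h^{-1}\|RV\|_{L^2}+\en{RV}\le C\en V_{\Gamma_{Ch}}.
\]
The field $RW$ belongs to $\bV$ and has trace $\psi-Q\psi$, so $\|\psi-Q\psi\|_\bX\le C\en W_{\Gamma_{Ch}}$. Next, \eqref{eq:green} yields
\[
\langle\phi-Q\phi,[V]\rangle=\langle\phi,[RV]\rangle\le C\big(\en W_{\Gamma_{Ch}}+h|a|\,\|f\|_{L^2(\Gamma_{Ch})}\big)\en V.
\]
By \eqref{eq:sizes}, $h|a|\le Ch^s$. For both classes of data, $h^s\|f\|_{L^2(\Gamma_{Ch})}\le Ch^\theta\|f\|_*$. We conclude with Proposition \ref{prop:strip} and Theorem \ref{thm:best}.
\end{proof}

Up to an arbitrarily small loss in the exponent, this is the order in $h$ obtained in \cite{BdL}, where at least $ch^{-d}$ unknowns are used.

\subsection{High-order convergence on analytic domains}
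Let $\pi_i$ be the orthogonal projection onto the tangent plane of $\Gamma$ at $x_i$. For $k\ge0$, let $S_h^k$ be spanned by the traces of the functions $\chi_i\,(q\circ\pi_i)$, where $q$ is a polynomial of degree at most $k$.

\begin{theorem}[analytic domains]\label{thm:analytic}
Let $\Gamma$ be real analytic, and let $f$ be real analytic near $\overline\Omega$. Take $\bX_h=S_h^k\otimes\sE_0$ and $\bY_h=S_h^k\otimes\sE$. There are $h_0,C_1>0$ such that, for $\theta<\frac12$, $h\le h_0$, and all $k$ and $\tau$,
\[
\mathcal E\le C\big(\tau^\theta+(C_1h)^{k+1/2}\big),\qquad N\le Ch^{1-d}(k+1)^{d-1}|\log\tau|^2.
\]
In particular:
\begin{enumerate}
\item[(i)] for fixed $k$ and $\tau=h^{4k+2}$, we have $\mathcal E\le C_kh^{k+1/2}$ and $N\le C_kh^{1-d}|\log h|^2$;
\item[(ii)] for fixed small $h$ and $\tau=e^{-k}$, we have $\mathcal E\le C\exp(-bN^{1/(d+1)})$ with $b>0$.
\end{enumerate}
\end{theorem}
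\begin{proof}
We first compare norms. Extending by \eqref{eq:extension}, in the eigenbasis of $Z$ inside and of $Z_0$ outside, we get
\begin{equation}\label{eq:Xnorm}
\|\xi\|_\bX\le C\|\xi\|_{H^{1/2}_D(\Gamma)}.
\end{equation}
For a scalar $v\in H^1(\Omega_\pm)$, let $\bar v$ denote the mean of $\gamma v$ on each component of $\Gamma$. Then
\[
(1+z)^{1/2}\|\gamma v-\bar v\|_{L^2(\Gamma)}^2\le C\big(\|\nabla v\|_{L^2}^2+z\|v\|_{L^2}^2\big),
\]
by \eqref{eq:trace} if $z\ge1$ and by the Poincar\'e inequality if $z<1$. Using this in the same two bases, we find
\begin{equation}\label{eq:Ynorm}
\|\mu\|_\bY\le C\|\mu\|_{L^2_N(\Gamma)}\quad\text{if $\mu$ has mean zero on each component of }\Gamma.
\end{equation}

Let $\xi=\sum_i\chi_i\,(q_i\circ\pi_i)$, where $q_i$ is the Taylor polynomial of degree $k$ of $\psi$ at $x_i$. Define $\mu$ from $\phi$ in the same way. By Proposition \ref{prop:analytic} and \eqref{eq:PU}, there is a constant $C'$ such that
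\[
\|\psi-\xi\|_{L^2_D}+\|\phi-\mu\|_{L^2_N}\le C(C'h)^{k+1},\qquad \|\psi-\xi\|_{H^1_D}\le C(k+1)(C'h)^k.
\]
Interpolation and \eqref{eq:Xnorm} give $\|\psi-\xi\|_\bX\le C(2C'h)^{k+1/2}$. For small $h$, the space $S_h^k$ contains the locally constant functions. We may thus add to $\mu$ the means of $\phi-\mu$, which does not increase the $L^2_N$ error, and apply \eqref{eq:Ynorm}. Theorem \ref{thm:best} gives the estimate, and (i) and (ii) follow with $\theta=\frac14$.
\end{proof}

\begin{remark}[Lagrange elements]
For fixed $k\ge1$, the proof only uses that the space contains the locally constant functions and approximates smooth functions with order $k+1$ in $L^2(\Gamma)$ and order $k$ in $H^1(\Gamma)$. Thus (i) also holds for continuous Lagrange elements on a regular, quasi-uniform, curved triangulation of $\Gamma$.
\end{remark}

\subsection{Exponential convergence on polytopes}
Let $\Omega$ be a Lipschitz polytope, with $\ell_1,\dots,\ell_m$ as in Proposition \ref{prop:polytope}. Given $\beta,h\in(0,1)$, consider the geometric grid
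\[
t_j=\operatorname{sgn}(j)\,h\big((1+\beta)^{|j|}-1\big),\qquad j\in\mathbb Z.
\]
The hyperplanes $\{\ell_i=t_j\}$ cut $\Gamma$ into convex cells of dimension $d-1$. For fixed $\beta$, only $O(|\log h|)$ of these hyperplanes meet $\Gamma$, so there are $O(|\log h|^{d-1})$ cells. We let $\bX_h$ consist of the continuous $\sE_0$-valued functions that are polynomials of degree at most $k+m$ on each cell. We let $\bY_h$ consist of all $\sE$-valued piecewise polynomials of degree at most $k$.

\begin{theorem}[polytopes]\label{thm:polytope}
Let $\Omega$ be a Lipschitz polytope, and let $f$ be real analytic near $\overline\Omega$. There are $\beta,\kappa_1,\kappa_2,b>0$ such that, with $h=\tau^{\kappa_1}$ and $k=\lceil\kappa_2|\log\tau|\rceil$,
\[
N\le C|\log\tau|^{2d},\qquad \mathcal E\le C\tau^{1/4}\le C\exp(-bN^{1/(2d)}).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:sizes}, $\|\xi\|_\bX\le C\tau^{-\kappa}\|\xi\|_{H^{1/2}(\Gamma)}$ and $\|\mu\|_\bY\le C\tau^{-\kappa}\|\mu\|_{H^{-1/2}(\Gamma)}$. So it suffices to approximate in the unweighted norms.

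Let $\Lambda_j$ be the hat functions of the grid $\{t_j\}$. For $\mathbf j\in\mathbb Z^m$, set $\chi_{\mathbf j}=\prod_i\Lambda_{j_i}\circ\ell_i$. These functions form a partition of unity, and at most $2^m$ of them are nonzero at any point. They have Lipschitz constants at most $C/(\beta h)$, and are polynomials of degree at most $m$ on each cell. Each cell lies in one of the convex sets $Q_{\mathbf j}=\{x:t_{j_i-1}\le\ell_i(x)\le t_{j_i+1}\ \forall i\}$, and $\chi_{\mathbf j}$ vanishes outside $Q_{\mathbf j}$. The choice of grid gives
\begin{equation}\label{eq:small}
|x-x'|_y\le3\beta\qquad\forall x,x',y\in Q_{\mathbf j}.
\end{equation}
In particular, the sets $Q_{\mathbf j}$ that meet $\Gamma$ lie in a fixed bounded set.

\emph{Dirichlet datum.} We use a mollifier built by repeated convolution, as in \cite[Section 1.3]{Hormander}. Rescale a fixed nonnegative bump of unit mass to radii $h/2$ and $h/(2k+2)$, obtaining $\omega_0$ and $\omega_1$. Let $\omega$ be the convolution of $\omega_0$ with $k+1$ copies of $\omega_1$. It is supported in $B(0,h)$. Placing each derivative on a different factor, we find, for $|v'|\le Ch$, $j\le k+1$ and $|\alpha|\le1$,
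\[
\|\partial^\alpha\partial_{v'}^j\omega\|_{L^2}\le Ch^{-1-d/2}\big(C(k+1)\big)^j.
\]
Set $\widetilde W=\omega*PW$. By Lemma \ref{lem:crude}, $\|PW-\widetilde W\|_{H^1(\R^d)}\le C\tau^{-\kappa}h$.

Let $|v|_x\le1$ and $n\in\{k,k+1\}$, and split $v=v'+v''$ as in Proposition \ref{prop:polytope}(i). We expand $\partial_v^n$ by the binomial formula, letting $\partial^\alpha$ and $\partial_{v'}$ act on $\omega$, and $\partial_{v''}$ on $PW$. Since $(k+1)^n\le e^{n+1}n!$, we obtain
\[
|\partial^\alpha\partial_v^n\widetilde W(x)|\le C(\tau h)^{-\kappa}C_2^nn!,\qquad|\alpha|\le1,
\]
with $C_2\ge C_0$ independent of $\beta$. We fix $\beta\in(0,1)$ such that $3\beta C_2\le\frac12$. Let $q_{\mathbf j}$ be the Taylor polynomial of degree $k$ of $\widetilde W$ at a point of $Q_{\mathbf j}$. By \eqref{eq:small},
\[
\|\widetilde W-q_{\mathbf j}\|_{W^{1,\infty}(Q_{\mathbf j})}\le C(\tau h)^{-\kappa}2^{-k}
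\]
whenever $Q_{\mathbf j}$ meets $\Gamma$. The trace $\xi$ of $\sum_{\mathbf j}\chi_{\mathbf j}q_{\mathbf j}$ belongs to $\bX_h$. As $\psi=\gamma PW$, it satisfies
\begin{equation}\label{eq:dirichlet}
\|\psi-\xi\|_{H^{1/2}(\Gamma)}\le C\tau^{-\kappa}\big(h+h^{-\kappa}2^{-k}\big).
\end{equation}

\emph{Neumann datum.} Call a cell contained in $\{\ell_i=0\}$ \emph{good} if $|\ell_l|\ge8h$ on it for all $l\ne i$. On a good cell, let $\mu$ be a Taylor polynomial of degree $k$ of $\phi$. By Proposition \ref{prop:polytope}(ii) and \eqref{eq:small}, $|\phi-\mu|\le C(\tau h)^{-\kappa}2^{-k}$ there. On the other cells, let $\mu=0$. Their union $\Sigma$ has measure at most $Ch$. The embedding $H^{1/2}(\Gamma)\subset L^{2d/(d-1)}(\Gamma)$ and H\"older's inequality give
\[
\|1_\Sigma\phi\|_{H^{-1/2}(\Gamma)}\le Ch^{1/(2d)}\|\phi\|_{L^2(\Gamma)}.
\]
With Lemma \ref{lem:crude}, we deduce
\begin{equation}\label{eq:neumann}
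\|\phi-\mu\|_{H^{-1/2}(\Gamma)}\le C\tau^{-\kappa}\big(h^{1/(2d)}+h^{-\kappa}2^{-k}\big).
\end{equation}

\emph{Conclusion.} We choose first $\kappa_1$ and then $\kappa_2$ so large that \eqref{eq:dirichlet} and \eqref{eq:neumann} give $\|\psi-\xi\|_\bX+\|\phi-\mu\|_\bY\le C\tau$. Theorem \ref{thm:best} with $\theta=\frac14$ then yields $\mathcal E\le C\tau^{1/4}$. Finally, $N\le CM|\log h|^{d-1}k^{d-1}\le C|\log\tau|^{2d}$.
\end{proof}

\section{Implementation aspects}\label{sec:implementation}

The eigenvalues $y_1,\dots,y_M$ of $Z_0$ are the roots of
\[
\sum_{j=0}^M\frac{a_j^2}{z_j-y}=0.
\]
There is one in each interval $(z_l,z_{l-1})$, and the corresponding eigenvector is $(Z-y_l)^{-1}a$. Let $O$ be the matrix whose columns are the normalized eigenvectors. Then $\sV_{Z_0}P=O\operatorname{diag}(\sV_{y_l})O^T$, and similarly for $\sK$ and $\sT$. Hence the matrix of \eqref{eq:Bh} is built from the standard Yukawa matrices for the $2M+1$ parameters $z_j$ and $y_l$. No fractional kernel enters the linear system.

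Once the system is solved, \eqref{eq:ph} gives the flux in all of $\R^d$, with no truncation:
\[
\vPhi_h=-\sum_{j=0}^Ma_j\,(\grads G_{z_j})*\big(a_jf+\phi_{h,j}\,\delta_\Gamma+\operatorname{div}(\psi_{h,j}\,\nu\,\delta_\Gamma)\big),
\]
where $\delta_\Gamma$ is the surface measure. As in any boundary element method, the data enter through a volume potential, which carries no unknowns. If $f$ is a polynomial, even this is a boundary integral. Indeed, $q=\sum_{n\ge0}z^{-n-1}\Delta^nf$ is then a polynomial, and \eqref{eq:representation} gives $G_z*(1_\Omega f)=1_\Omega q-\calS_z\partial_\nu q+\calD_z\gamma q$.

\begin{remark}[flat screens]
For $d=2$ and $s=\frac12$, problem \eqref{eq:P} is, up to a constant factor, the hypersingular equation of the Laplace--Neumann problem for a flat screen $\Omega\times\{0\}\subset\R^3$. In this case, \eqref{eq:B} reduces a three-dimensional problem to integral equations on the edge of the screen.
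\end{remark}

Our estimates count unknowns and assume that all integrals are computed exactly. We have not analyzed quadrature or preconditioning, and we report no numerical experiments.

\begin{thebibliography}{99}

\bibitem{AB} G.~Acosta and J.~P. Borthagaray. A fractional Laplace equation: regularity of solutions and finite element approximations. \emph{SIAM J. Numer. Anal.}, 55:472--495, 2017.

\bibitem{Angenent} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{cuboids} B.~Bahr, M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian on cuboids. arXiv:2603.09449, 2026.

\bibitem{tensor} L.~Banjai, J.~M. Melenk, R.~H. Nochetto, E.~Ot\'arola, A.~J. Salgado, and C.~Schwab. Tensor FEM for spectral fractional diffusion. \emph{Found. Comput. Math.}, 19:901--962, 2019.

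\bibitem{survey} A.~Bonito, J.~P. Borthagaray, R.~H. Nochetto, E.~Ot\'arola, and A.~J. Salgado. Numerical methods for fractional diffusion. \emph{Comput. Vis. Sci.}, 19:19--46, 2018.

\bibitem{BLP} A.~Bonito, W.~Lei, and J.~E. Pasciak. Numerical approximation of the integral fractional Laplacian. \emph{Numer. Math.}, 142:235--278, 2019.

\bibitem{BP} A.~Bonito and J.~E. Pasciak. Numerical approximation of fractional powers of elliptic operators. \emph{Math. Comp.}, 84:2083--2110, 2015.

\bibitem{BdL} J.~P. Borthagaray and N.~de Le\'on. A mixed formulation for the fractional Poisson problem. arXiv:2509.18348, 2025.

\bibitem{BLN} J.~P. Borthagaray, W.~Li, and R.~H. Nochetto. Fractional elliptic problems on Lipschitz domains: regularity and approximation. In \emph{A$^3$N$^2$M: Approximation, Applications, and Analysis of Nonlocal, Nonlinear Models}. Springer, 2023.

\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto. Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains. \emph{J. Funct. Anal.}, 284:109829, 2023.

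\bibitem{BrunoSachan} O.~P. Bruno and S.~Sachan. Weakly-singular formulation of the fractional Laplacian operator. arXiv:2602.17970, 2026.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{Chang} T.~Chang. Boundary integral operator for the fractional Laplacian on the boundary of a bounded smooth domain. \emph{J. Integral Equations Appl.}, 28(3), 2016.

\bibitem{CoSt} M.~Costabel and E.~Stephan. A direct boundary integral equation method for transmission problems. \emph{J. Math. Anal. Appl.}, 106:367--413, 1985.

\bibitem{FMMS} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian in polygons. \emph{SIAM J. Numer. Anal.}, 61:2601--2622, 2023.

\bibitem{FMMS3} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Weighted analytic regularity for the integral fractional Laplacian in polyhedra. Preprint, 2023.

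\bibitem{FR} M.~Faustmann and A.~Rieder. FEM-BEM coupling in fractional diffusion. arXiv:2302.11279, 2023.

\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{LS} A.~R. Laliena and F.-J. Sayas. Theoretical aspects of the application of convolution quadrature to scattering of acoustic waves. \emph{Numer. Math.}, 112:637--678, 2009.

\bibitem{McLean} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{MB} J.~M. Melenk and I.~Babu\v ska. The partition of unity finite element method: basic theory and applications. \emph{Comput. Methods Appl. Mech. Engrg.}, 139:289--314, 1996.

\bibitem{QS} T.~Qiu and F.-J. Sayas. The Costabel--Stephan system of boundary integral equations in the time domain. \emph{Math. Comp.}, 85:2341--2364, 2016.

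\bibitem{ShiehSpector} T.-T. Shieh and D.~E. Spector. On a new class of fractional partial differential equations. \emph{Adv. Calc. Var.}, 8:321--336, 2015.

\end{thebibliography}
\end{document}
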